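\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OX}{\mathcal O_X}
\newcommand{\QCohX}{\QCoh(X)}
\newcommand{\RMod}{R\text{\rm-Mod}}
\newcommand{\HOMqc}{\operatorname{\mathcal{H}\mathit{om}}^{\mathrm{qc}}}
\let\mc\mathcal

\begin{document}
\title[On flat generators and Matlis duality]{A short proof of the Sl\'avik--\v S\v tov\'\i\v cek theorem on flat generators and Matlis duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sl\'avik and \v S\v tov\'\i\v cek characterized the semiseparated schemes among the quasicompact quasiseparated ones in two ways: by the existence of a flat generator for quasicoherent sheaves, and by the exactness of the internal hom into injective quasicoherent sheaves. We give a short elementary proof of their theorem. Its main step, from exactness to semiseparatedness, consists in dualizing the sheaf axiom for the structure sheaf.
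\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a quasicompact quasiseparated scheme and $\QCohX$ the category of quasicoherent sheaves on it. Projective objects are scarce in this category, and their usual substitutes are the \emph{flat} sheaves, those $\mc F$ for which $\mc F(U)$ is flat over $\OX(U)$ whenever $U$ is open and affine. There are enough of these if $X$ is \emph{semiseparated}, that is, if its open affine subsets are closed under pairwise intersections. This is proved in Murfet's thesis \cite{M} and, by a shorter argument due to Neeman, in \cite[Lemma A.1]{EP}.

A flat generator in turn makes Matlis duality exact. By this duality we mean the functor $\HOMqc(-,\mc E)$, where $\mc E\in\QCohX$ is injective and $\HOMqc$ is the internal hom of $\QCohX$. Sl\'avik and \v S\v tov\'\i\v cek \cite{SS} discovered that both implications can be reversed:

\begin{mainthm}[see Theorem~\ref{flat-generator}, Lemma~\ref{formal} and Theorem~\ref{converse}]
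For a quasicompact quasiseparated scheme $X$, each of the following conditions implies the other two:
\begin{enumerate}
\item $\QCohX$ has a flat generator;
\item $\HOMqc(-,\mc E)$ is an exact functor whenever $\mc E$ is injective in $\QCohX$;
\item $X$ is semiseparated.
\end{enumerate}
\end{mainthm}

The difficult implication is $(2)\Rightarrow(3)$. The only earlier proof known to us, that of \cite[Theorem 3.7]{SS}, starts from Serre's cohomological criterion, which supplies a short exact sequence whose sections over a non-affine intersection $W=U\cap V$ of open affines are not exact. It then shows that this defect survives dualizing twice. For that, the modules of sections over $W$ are shown to form a definable Giraud subcategory, using results on purity of sheaves from \cite{PS}, and a theorem on definable subcategories and double duals \cite[Corollary 3.4.21]{Pr} is applied.

The proof given here needs no cohomology, purity, definable subcategories or double duals. We dualize, once, the sequence expressing the sheaf axiom for $\OX(W)$, and compare the sections of the result over $U$ and over $V$. As observed in \cite[Remark 3.8]{SS}, the implication $(1)\Rightarrow(3)$ then follows formally, so the separate proof of it via the Govorov--Lazard theorem \cite[Theorem 2.2]{SS} is not needed either.

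From \cite{SS} we retain the choice of the injective sheaf, the formula for the internal hom into it, and the use of the unit ideal of $\OX(W)$ to detect affineness. Duals of \v Cech sequences are a standard tool in Positselski's theory of contraherent cosheaves \cite[Lemma 1.2.6]{P}; a contraherent analogue of \cite[Theorem 2.2]{SS}, modelled on the original argument, has recently appeared in \cite{P2}.

We prove $(3)\Rightarrow(1)$ in Section~\ref{section-flat} and $(1)\Rightarrow(2)\Rightarrow(3)$ in Section~\ref{section-duality}. The new part is the proof of Theorem~\ref{converse}. The arguments preceding it are known, and are written out so that the whole theorem is proved here.

\begin{notation}
The category $\QCohX$ is a Grothendieck category \cite[077P]{Stacks}; in particular, it has a generator. We write $\Hom_X$ for its morphism groups. The internal hom is characterized by the natural isomorphism
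\[ \Hom_X(\mc N,\HOMqc(\mc M,\mc E))\cong\Hom_X(\mc N\otimes\mc M,\mc E). \]

Suppose that an open affine subset $U=\Spec R$ of $X$ has been fixed. We denote by $U_f$ the distinguished open subset given by $f\in R$, by $\tilde M$ the sheaf on $U$ associated with an $R$-module $M$, and by $\iota_*M$ the direct image of $\tilde M$ under the inclusion $\iota\colon U\to X$. This sheaf is quasicoherent, because $\iota$ is a quasicompact quasiseparated morphism \cite[01LC]{Stacks}, and it satisfies
\[ (\iota_*M)(U)=M,\qquad (\iota_*M)(V)=\tilde M(U\cap V)\quad\text{for $V\subseteq X$ open}. \]
The functor $\iota_*\colon\RMod\to\QCohX$ is right adjoint to the exact functor $\mc N\mapsto\mc N(U)$. Hence it is left exact and preserves injective objects.
\end{notation}

\section{Existence of flat generators}\label{section-flat}

We follow Neeman's argument \cite[Lemma A.1]{EP}, which achieves flatness on one open affine set at a time.

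\begin{lemma}\label{one-step}
Let $U$ be an open affine subset of a semiseparated scheme $X$ and let $\mc M\in\QCohX$. There is an epimorphism $\mc M'\to\mc M$ in $\QCohX$ such that $\mc M'$ is flat on $U$ and on every open affine set on which $\mc M$ is flat.
\end{lemma}
\begin{proof}
Choose a surjection $F\to\mc M(U)$ from a free $\OX(U)$-module and let $\mc M'$ be the pullback of $\mc M\to\iota_*(\mc M(U))\leftarrow\iota_*F$. Then $\mc M'(U)\cong F$ is flat.

Let $V$ be open affine. As $W=U\cap V$ is affine, $\tilde F(W)\to\mc M(W)$ is surjective. Hence so is its pullback $\mc M'(V)\to\mc M(V)$, and there is an exact sequence
\[ 0\to\mc M'(V)\to\mc M(V)\oplus\tilde F(W)\to\mc M(W)\to0 \]
of $\OX(V)$-modules. The $\OX(V)$-module $\OX(W)$ is flat, and $\tilde F(W)$ is a direct sum of copies of it. If $\mc M(V)$ is flat, then so is $\mc M(W)\cong\mc M(V)\otimes_{\OX(V)}\OX(W)$. In that case $\mc M'(V)$ is the kernel of a surjection between flat modules, hence flat.
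\end{proof}

\begin{thm}\label{flat-generator}
If $X$ is quasicompact and semiseparated, then $\QCohX$ has a flat generator.
\end{thm}
\begin{proof}
Start with any generator $\mc G$ and apply Lemma~\ref{one-step} successively for the members of a finite open affine cover of $X$. This yields an epimorphism $\mc F\to\mc G$ with $\mc F$ flat on each member of the cover. Thus $\mc F$ is flat, and it is a generator because its quotient $\mc G$ is one.
\end{proof}

\section{Exactness of Matlis duality}\label{section-duality}

Throughout this section, $X$ is quasicompact and quasiseparated. We begin with two direct consequences of adjunction, which are special cases of \cite[Lemmas 3.1 and 3.5]{SS}.

\begin{lemma}\label{formal}
If $\QCohX$ has a flat generator $\mc F$ and $\mc E\in\QCohX$ is injective, then $\HOMqc(-,\mc E)$ is exact.
\end{lemma}
\begin{proof}
By adjunction, $\HOMqc(-,\mc E)$ takes cokernels to kernels. It also takes monomorphisms to epimorphisms, since
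\[ \Hom_X(\mc F,\HOMqc(-,\mc E))\cong\Hom_X(\mc F\otimes-,\mc E) \]
is exact and the faithful functor $\Hom_X(\mc F,-)$ reflects epimorphisms.
\end{proof}

\begin{lemma}\label{formula}
Let $U=\Spec R$ be an open affine subset of $X$. There is an isomorphism $\HOMqc(\iota_*M,\iota_*E)\cong\iota_*\Hom_R(M,E)$, natural in the $R$-modules $M$ and $E$.
\end{lemma}
\begin{proof}
For $\mc N\in\QCohX$ we have natural isomorphisms
\begin{align*}
\Hom_X(\mc N\otimes\iota_*M,\iota_*E)
&\cong\Hom_R(\mc N(U)\otimes_RM,E)\\
&\cong\Hom_R(\mc N(U),\Hom_R(M,E))\\
&\cong\Hom_X(\mc N,\iota_*\Hom_R(M,E)),
\end{align*}
and the Yoneda lemma applies.
\end{proof}

We also recall the elementary affineness criterion \cite[Chapter II, Exercise 2.17(b)]{H}, \cite[01QF]{Stacks}: a scheme $W$ is affine if the unit ideal of $\mc O_W(W)$ is generated by finitely many elements whose non-vanishing loci are affine.

\begin{thm}\label{converse}
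If $\HOMqc(-,\mc E)$ is exact for all injective $\mc E\in\QCohX$, then $X$ is semiseparated.
\end{thm}
\begin{proof}
Let $U=\Spec R$ and $V$ be open affine subsets of $X$. Their intersection $W$ is quasicompact, so $W=U_{f_1}\cup\dots\cup U_{f_n}$ for some $f_i\in R$. Put $S=\OX(W)$ and $J=f_1S+\dots+f_nS$. By the criterion just recalled, it suffices to show that $J=S$.

The sheaf axiom gives an exact sequence of $R$-modules
\[ 0\to S\to P\to Q,\qquad\text{where } P=\bigoplus_i R_{f_i},\quad Q=\bigoplus_{i<j}R_{f_if_j}. \tag{$*$} \]
Let $E$ be an injective cogenerator of $\RMod$ and write $M^*=\Hom_R(M,E)$. Apply to $(*)$ first the left exact functor $\iota_*$ and then $\HOMqc(-,\iota_*E)$, which is exact because $\iota_*E$ is injective. By Lemma~\ref{formula}, we obtain an exact sequence
\[ \iota_*(Q^*)\to\iota_*(P^*)\to\iota_*(S^*)\to0 \]
in $\QCohX$. Its sections over the affine sets $U$ and $V$ are therefore exact. They form the upper and the lower row of the commutative diagram
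\[ \begin{tikzcd}
Q^* \ar[r] \ar[d] & P^* \ar[r] \ar[d] & S^* \ar[r] \ar[d,"\rho"] & 0 \\
\widetilde{Q^*}(W) \ar[r] & \widetilde{P^*}(W) \ar[r] & \widetilde{S^*}(W) \ar[r] & 0
\end{tikzcd} \]
whose vertical maps are the restrictions from $U$ to $W$.

The first two vertical maps are bijective. Indeed, $Q^*$ and $P^*$ are finite direct sums of modules $(R_f)^*$ with $U_f\subseteq W$. Such a module is an $R_f$-module, so its associated sheaf is a direct image from $U_f$ and has the same sections over $U$ as over $W$. Consequently, the induced map of cokernels $\rho$ is bijective too.

The submodule $(S/J)^*\subseteq S^*$ is annihilated by every $f_i$. Its elements thus restrict to zero on every $U_{f_i}$, which means that they lie in the kernel of $\rho$. Hence $(S/J)^*=0$, and $J=S$ because $E$ is a cogenerator.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
If $W$ is not affine, the proof exhibits a specific monomorphism which $\HOMqc(-,\iota_*E)$ does not send to an epimorphism, namely $\iota_*(P/S)\to\iota_*Q$. Otherwise $\widetilde{Q^*}(W)$ would map onto $\widetilde{(P/S)^*}(W)$, which is the kernel of $\widetilde{P^*}(W)\to\widetilde{S^*}(W)$. The lower row of the diagram would then be exact at $\widetilde{P^*}(W)$, and this already forces $\rho$ to be injective.
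\end{remark}

\begin{exmpl}
Let $R=k[x,y]$ for a field $k$, and let $X$ be the plane with double origin, so that $U$ and $V$ are copies of $\Spec R$ meeting in $W=U_x\cup U_y$. Here $S=R$ and $(*)$ reads
\[ 0\to R\to R_x\oplus R_y\to R_{xy}. \]
In place of a cogenerator, it is enough to take for $E$ the injective envelope of $S/J=R/(x,y)$, as in Positselski's example \cite[Example 3.9]{SS}. Every element of $S^*=E$ is annihilated by a power of $(x,y)$, so $\widetilde{S^*}(W)=0$ and the lower row of the diagram becomes
\[ (R_{xy})^*\to(R_x)^*\oplus(R_y)^*\to0\to0. \]
By the upper row, the cokernel of the first map is $E\neq0$. Hence $\HOMqc(-,\iota_*E)$ is not exact.
\end{exmpl}

\end{document}
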